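\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Remarks}[Theorem]{Remarks}
\newcommand{\dd}{{\rm d}}
\newcommand{\bM}{{\partial M}}
\newcommand{\db}{\delta^{\partial M}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ball}{\mathbb{B}_{\kappa,c}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{{\rm Scal}^{\partial M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title{A Sharp Poincar\'e Inequality for Differential Forms\\ and Rigidity in Every Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
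\maketitle

\begin{abstract}
We find the optimal weight in the boundary Poincar\'e inequality for $p$-forms of Ginoux, Habib and Raulot, and we extend the inequality to negative lower curvature bounds, with equality exactly on hyperbolic balls. We determine the equality case of their total mean curvature inequality in every codimension. Examples show that the additional Ricci bound we use in negative curvature cannot in general be omitted. In positive curvature we obtain the optimal constant below the middle degree when the boundary is sufficiently convex.
\end{abstract}

\section{Introduction}

A lower curvature bound on a compact manifold $(M^{n+1},g)$ limits how strongly its boundary can bend. The model result is due to Shi and Tam \cite{ST}: under nonnegative scalar curvature, they compare the total mean curvature of $\bM$ with that of a convex isometric copy in $\R^{n+1}$. Hijazi and Montiel \cite{HM} derived a related comparison from a Poincar\'e-type inequality for spinors on $\bM$. Miao and Wang \cite{MW} used one for functions to show that, if $\Ric\geq0$ and $H>0$, then
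\begin{equation}\label{eq:MW}
\int_\bM H\leq\int_\bM\frac{|H_0|^2}{H}.
\end{equation}
Here $H$ is the mean curvature of $\bM$ in $M$, and $H_0$ is the mean curvature vector of any isometric immersion $\iota_0\colon\bM\to\R^{n+m}$.

Ginoux, Habib and Raulot \cite{GHR} carried this over to forms. Let $1\leq p\leq n$ and $q:=n+1-p$. Let $W^{[p]}$ be the Weitzenb\"ock curvature term of $M$, let $S$ be the shape operator of $\bM$, and let $\sigma_q$ be the sum of its $q$ smallest eigenvalues. Their main theorem \cite[Theorem 3.1]{GHR} says that, if $W^{[p]}\geq0$ and $\sigma_q>0$, every exact $p$-form $\omega$ on $\bM$ satisfies
\begin{equation}\label{eq:GHR1}
\int_\bM\langle S^{[p]}\omega,\omega\rangle\leq\int_\bM\frac{|\db\omega|^2}{\sigma_q}.
\end{equation}
From this they obtain \cite[Theorem 3.3]{GHR}
\begin{equation}\label{eq:GHR2}
\int_\bM H\leq\int_\bM\frac{n|H_0|^2-\frac{p-1}{n(n-1)}\Scal}{\sigma_q}.
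\end{equation}
For $p\geq2$ they show that equality forces $M$ to be a ball, provided that $\bM$ is connected and $\iota_0(\bM)$ lies in an $(n+1)$-dimensional affine subspace. Under the bound $W^{[p]}\geq pq\kappa$ with $\kappa\neq0$, they prove a variant of \eqref{eq:GHR1} which is strict for every nonzero form \cite[Theorem 3.5]{GHR}. The same is true of the weighted version of El Chami and Makhoul \cite{EM}. Likewise, Kwong's extension \cite{Kw} to $\kappa>0$ of the eigenvalue estimates of Xia \cite{Xia} and Raulot--Savo \cite{RS} is never an equality.

Our main result, Theorem \ref{t:main}, is an inequality that is sharp in every degree and for every $\kappa\leq0$:
\[
\int_\bM\bigl\langle(S^{[p]}-pa_q)\omega,\omega\bigr\rangle\leq\int_\bM\bigl\langle(nH-S^{[p-1]}-qa_p)^{-1}\db\omega,\db\omega\bigr\rangle.
\]
For $\kappa=0$ the constants $a_p$, $a_q$ vanish, and this strengthens \eqref{eq:GHR1} under the same hypotheses. For $\kappa<0$ we also assume $\Ric\geq n\kappa$ and $H\geq c>\sqrt{-\kappa}$. The constants are then explicit functions of $c$ and $\kappa$, and equality characterizes hyperbolic balls.

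Theorem \ref{t:imm} is the corresponding improvement of \eqref{eq:GHR2}. It shows in particular that, for $p\geq2$, equality in \eqref{eq:GHR2} holds only for the standardly embedded ball, with no assumption on the codimension or on the number of boundary components. It is natural to hope that the bound on $W^{[p]}$ alone suffices when $\kappa<0$. Theorem \ref{t:counter} shows that this is false, even with nonsharp constants. For $\kappa>0$ our result is less complete: Theorem \ref{t:pos} gives the optimal inequality with constant coefficients when $2\leq p\leq n/2$ and the boundary is convex enough.

Section \ref{s:prelim} fixes notation and contains two lemmas. The main inequality and its application to immersions are proved in Section \ref{s:main}. Section \ref{s:counter} gives the counterexamples, and Section \ref{s:pos} treats positive curvature.

\section{Preliminaries and notations}\label{s:prelim}

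Throughout, $(M^{n+1},g)$ is a compact connected oriented Riemannian manifold with smooth nonempty boundary, $n\geq2$, $1\leq p\leq n$ and $q=n+1-p$. Integrals are taken with respect to the Riemannian measures, and vectors are identified with $1$-forms. We write $\iota\colon\bM\to M$ for the inclusion and $\nu$ for the inward unit normal. We put $S=-\nabla\nu$ and $H=\frac1n\tr S$, and $\sigma_k$ is the sum of the $k$ smallest eigenvalues of $S$. The quotient $\sigma_k/k$ is nondecreasing in $k$.

For a symmetric endomorphism $A$ of $T\bM$, let $A^{[k]}$ be its extension to $k$-forms as a derivation. The Hodge star of $\bM$ conjugates $\tr A-A^{[p-1]}$ to $A^{[q]}$. Hence the operator
\[
T:=nH-S^{[p-1]}\qquad\text{on }\Lambda^{p-1}T^*\bM
\]
has smallest eigenvalue $\sigma_q$.

We denote by $\Ball$ the geodesic ball with principal curvatures $c$ in the simply connected space form of curvature $\kappa$. Its boundary is a round sphere of curvature $c^2+\kappa$. Let $\lambda'_{1,p}$ be the first eigenvalue of the Hodge Laplacian on exact $p$-forms of $\bM$. For $\Ball$ it equals $pq(c^2+\kappa)$, see \cite{GM}.

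The term $W^{[p]}$ is defined by $\dd\delta+\delta\dd=\nabla^*\nabla+W^{[p]}$. To a $p$-form $\phi$ on $M$ we associate the vector field $J$ given by
\[
\langle J,X\rangle=\langle\nabla_X\phi,\phi\rangle-\langle\dd\phi,X\wedge\phi\rangle+\langle\delta\phi,X\ip\phi\rangle.
\]
It satisfies
\begin{equation}\label{eq:divJ}
\dv J=|\nabla\phi|^2+\langle W^{[p]}\phi,\phi\rangle-|\dd\phi|^2-|\delta\phi|^2.
\end{equation}
For every Lipschitz function $F$ with $F=1$ on $\bM$, we have
\begin{equation}\label{eq:Reilly}
\int_M\bigl(F\dv J+\langle J,\nabla F\rangle\bigr)=-\int_\bM\mathcal B(\phi),
\end{equation}
where
\[
\mathcal B(\phi)=2\langle\nu\ip\phi,\db\iota^*\phi\rangle+\langle S^{[p]}\iota^*\phi,\iota^*\phi\rangle+\langle T(\nu\ip\phi),\nu\ip\phi\rangle.
\]
Indeed, for $F\equiv1$ this is the Reilly formula of Raulot and Savo \cite[Theorem 3]{RS}, and by the divergence theorem the left-hand side does not depend on $F$. By \cite[Lemma 18]{RS}, a parallel form $\phi$ satisfies
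\begin{equation}\label{eq:par}
\db\iota^*\phi=-T(\nu\ip\phi).
\end{equation}

Next we recall some comparison geometry. Let $\kappa=1$ or $\kappa=-1$, let ${\rm sn}=\sin$ or $\sinh$ accordingly, and put ${\rm ct}={\rm sn}'/{\rm sn}$. Assume $\Ric\geq n\kappa$ and $H\geq c={\rm ct}(R)>0$, where $R$ is the radius of $\Ball$. By a theorem of Kasue \cite{Ka} (see also \cite{LW}), ${\rm dist}(\cdot,\bM)\leq R$, and the value $R$ is attained only if $M$ is isometric to $\Ball$. We set
\[
r:=R-{\rm dist}(\cdot,\bM),\qquad N:=\nabla r.
\]
Up to a null set, $M$ is foliated by the normal segments $t\mapsto\exp_x(t\nu)$, $0\leq t<\ell(x)$, where $\ell(x)$ is the cut distance of $x\in\bM$. Along them $N=-\partial_t$ and $\nabla_NN=0$.

\begin{Lemma}\label{l:comp}
In this situation, let $\Phi\geq0$ be a measurable function that is uniformly Lipschitz along the normal segments and such that ${\rm ct}(r)\Phi$ is bounded. Then
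\begin{equation}\label{eq:comp}
\int_M\bigl(N(\Phi)+n\,{\rm ct}(r)\Phi\bigr)\leq\int_\bM\Phi.
\end{equation}
If equality holds and $\Phi$ has a positive lower bound on each set $\{r\geq\varepsilon\}$, $\varepsilon>0$, then $M$ is isometric to $\Ball$.
\end{Lemma}

\begin{proof}
Let $\Theta(x,t)$ be the Jacobian of the normal exponential map and $\Theta_0(t)=({\rm sn}(R-t)/{\rm sn}(R))^n$. By the Heintze--Karcher comparison \cite{HK}, $\Theta/\Theta_0$ is nonincreasing on $[0,\ell(x))$, and it equals $1$ at $t=0$. So $\Theta/\Theta_0=\pi_x((t,\ell(x)])$ for a probability measure $\pi_x$ on $(0,\ell(x)]$. Therefore
\[
\int_0^{\ell(x)}\bigl(N(\Phi)+n\,{\rm ct}(r)\Phi\bigr)\Theta\,\dd t=-\int_0^{\ell(x)}\partial_t(\Phi\Theta_0)\frac{\Theta}{\Theta_0}\,\dd t=\Phi(x)-\int\Phi\Theta_0\,\dd\pi_x,
\]
where $\Phi$ is extended to $t=\ell(x)$ by continuity. Integration over $x$ gives \eqref{eq:comp}. If $M$ is not $\Ball$, then $\min r>0$. Under the last hypothesis $\Phi\Theta_0$ is then bounded away from zero, and the inequality is strict.
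\end{proof}

We now define the constants in the main theorem. For $\kappa=0$ we put $a_k=0$. For $\kappa<0$, $c>\sqrt{-\kappa}$ and $1\leq k\leq n$, we put
\begin{equation}\label{eq:ak}
a_k:=c-\frac{I_{k-1}}{I_k},\qquad I_k:=\int_{-1}^1\bigl(c-\sqrt{-\kappa}\,x\bigr)^{-k}(1-x^2)^{\frac n2-1}\,\dd x.
\end{equation}

\begin{Lemma}\label{l:ak}
For $\kappa<0$ we have $0<a_k<\sqrt{-\kappa}$ and
\begin{equation}\label{eq:product}
(c-a_p)(c-a_q)=c^2+\kappa.
\end{equation}
If $\kappa=-1$ and $c=\coth r$, then $a_k$ is a smooth function of $r\in[0,\infty)$ which vanishes at $0$ and satisfies
\begin{equation}\label{eq:ode}
a_k'+n\coth(r)\,a_k=k+(n-k)a_k^2.
\end{equation}
\end{Lemma}

\begin{proof}
By scaling we may take $\kappa=-1$. Let $\mathbb E$ be the mean with respect to the probability measure on $(-1,1)$ proportional to $(1-x/c)^{-k}(1-x^2)^{n/2-1}\dd x$. Then $a_k=\mathbb E[x]$. This gives the bounds and, since $1/c=\tanh r$, the behaviour at $r=0$.

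The substitution $(c-x)(c-y)=c^2-1$ shows that $I_k=(c^2-1)^{n/2-k}I_{n-k}$. Hence $I_{p-1}I_{q-1}=(c^2-1)I_qI_p$, which is \eqref{eq:product}.

Let $u=\mathbb E[(c-x)^{-1}]$. The $x$-derivative of $(c-x)^{-k}(1-x^2)^{n/2}$ has integral zero, so
\[
na_k=k\,\mathbb E\Bigl[\frac{1-x^2}{c-x}\Bigr]=k\bigl(c+a_k-(c^2-1)u\bigr).
\]
Differentiation under the integral sign gives $\partial_ca_k=-k((c-a_k)u-1)$. As $c'=1-c^2$, we obtain $a_k'=(c-a_k)(kc-(n-k)a_k)-k(c^2-1)$, which is \eqref{eq:ode}.
\end{proof}

\section{A sharp Poincar\'e-type inequality for $p$-forms}\label{s:main}

\begin{Theorem}\label{t:main}
Let $\kappa\leq0$ and assume $W^{[p]}\geq pq\kappa$ on $M$. If $\kappa<0$, assume in addition that $\Ric\geq n\kappa$ and $H\geq c$ for a constant $c>\sqrt{-\kappa}$. Suppose that $\sigma_q>qa_p$ along $\bM$. Let $\omega$ be a $p$-form on $\bM$ which is exact or, more generally, the pull-back of a closed form on $M$. Then
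\begin{equation}\label{eq:main}
\int_\bM\bigl\langle(S^{[p]}-pa_q)\omega,\omega\bigr\rangle\leq\int_\bM\bigl\langle(T-qa_p)^{-1}\db\omega,\db\omega\bigr\rangle.
\end{equation}
For $\omega\neq0$, equality holds precisely in the following cases:
\begin{enumerate}
\item[{\rm(i)}] $\kappa=0$ and $\omega$ is the pull-back of a parallel form on $M$;
\item[{\rm(ii)}] $\kappa<0$, $M$ is isometric to $\Ball$, and $\omega$ is an exact eigenform for $\lambda'_{1,p}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
If $\kappa<0$, we rescale so that $\kappa=-1$ and write $c=\coth R$. Let $a=a_p(r)$ and $b=a_q(r)$ be the functions of Lemma \ref{l:ak}, regarded as functions on $M$. On $\bM$ they equal the constants $a_p$ and $a_q$. Define positive Lipschitz functions $F(r)$ and $w(r)$ by
\[
F'=2bF,\qquad w'=(b-a)w,\qquad F(R)=w(R)=1.
\]
If $\kappa=0$, we take $a=b=0$ and $F=w=1$. In that case every term below involving $r$ or $N$ drops out, and Lemma \ref{l:comp} is not used.

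\smallskip\noindent\emph{Step 1: the extension.}
Let $\tilde\omega$ be a smooth closed form with $\iota^*\tilde\omega=\omega$. Let $\mathcal E$ be the $L^2$-closure of the space of forms $\dd\gamma$, with $\gamma$ smooth and compactly supported in the interior of $M$. Let $\hat\omega$ minimize $\int_Mw|\cdot|^2$ on $\tilde\omega+\mathcal E$. Then $\delta(w\hat\omega)=0$ weakly, so
\begin{equation}\label{eq:ext}
\dd\hat\omega=0,\qquad\delta\hat\omega=(b-a)\,N\ip\hat\omega.
\end{equation}
By the Gaffney--Friedrichs regularity theorem \cite{Fr,Sch}, an element of $\mathcal E$ whose codifferential is in $L^2$ is of class $H^1$ and pulls back to zero on $\bM$. Thus $\hat\omega\in H^1$, and $\hat\omega$ is an $H^1$-limit of smooth forms $\phi$ with $\iota^*\phi=\omega$.

For $\hat\omega$, and for each such $\phi$, write the form as $\tau+N\wedge\eta$ with $N\ip\tau=0$ and $N\ip\eta=0$, and put
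\[
\Phi=F\bigl(pb|\tau|^2+qa|\eta|^2\bigr)\geq0.
\]
Formulas \eqref{eq:Reilly} and \eqref{eq:comp} hold for each $\phi$. In them we express $\dv J$ by \eqref{eq:divJ} and expand $N(\Phi)$ using $\nabla_NN=0$. By Lemma \ref{l:ak}, the interior integrands are then quadratic in $(\phi,\nabla\phi)$ with bounded coefficients. The only derivative in the boundary integrands is the fixed form $\db\omega$. Both formulas therefore pass to the limit and hold for $\hat\omega$.

\smallskip\noindent\emph{Step 2: a pointwise identity.}
Define $D\hat\omega$ by
\begin{align*}
D_X\hat\omega&=\nabla_X\hat\omega+b\,N\wedge(X\ip\tau)-a\,X\wedge\eta\qquad\text{for }X\perp N,\\
D_N\hat\omega&=\nabla_N\hat\omega+pb\,\tau+\bigl(b+(q-1)a\bigr)N\wedge\eta.
\end{align*}
Put $A=\langle\nabla_N\hat\omega,\tau\rangle=\frac12N(|\tau|^2)$ and $B=\langle\nabla_N\hat\omega,N\wedge\eta\rangle=\frac12N(|\eta|^2)$. Let $e_1,\dots,e_n$ be an orthonormal basis of $N^\perp$. Pairing the two equations in \eqref{eq:ext} with $N\wedge\tau$ and $\eta$ respectively gives
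\[
\sum_i\langle\nabla_{e_i}\hat\omega,N\wedge(e_i\ip\tau)\rangle=A,\qquad\sum_i\langle\nabla_{e_i}\hat\omega,e_i\wedge\eta\rangle=(a-b)|\eta|^2-B.
\]
Since $\sum_i|e_i\ip\tau|^2=p|\tau|^2$ and $\sum_i|e_i\wedge\eta|^2=q|\eta|^2$, it follows that
\begin{align*}
|D\hat\omega|^2={}&|\nabla\hat\omega|^2+2(p+1)bA+2(b+qa)B\\
&+p(p+1)b^2|\tau|^2+\bigl(b^2+2qab+(q^2-q-1)a^2\bigr)|\eta|^2.
\end{align*}
On the other hand, $\langle J,N\rangle=A+B+(b-a)|\eta|^2$, so that
\[
\dv J+F^{-1}\langle J,\nabla F\rangle=|\nabla\hat\omega|^2+\langle W^{[p]}\hat\omega,\hat\omega\rangle+2b(A+B)+(b^2-a^2)|\eta|^2.
\]
Finally, \eqref{eq:ode} for $k=q$ and $k=p$ yields
\begin{align*}
F^{-1}\bigl(N(\Phi)+n\coth(r)\Phi\bigr)={}&2pbA+2qaB-pq\kappa|\hat\omega|^2\\
&+p(p+1)b^2|\tau|^2+\bigl(2qab+q(q-1)a^2\bigr)|\eta|^2.
\end{align*}
The last two expressions add up to $|D\hat\omega|^2+\langle(W^{[p]}-pq\kappa)\hat\omega,\hat\omega\rangle$.

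\smallskip\noindent\emph{Step 3: the inequality.}
Write $\psi=\nu\ip\hat\omega$ and $\tilde T=T-qa_p$. The operator $\tilde T$ is positive definite. Adding \eqref{eq:Reilly} and \eqref{eq:comp}, we get
\[
\int_MF|D\hat\omega|^2\leq-\int_\bM\Bigl(2\langle\psi,\db\omega\rangle+\langle\tilde T\psi,\psi\rangle+\langle(S^{[p]}-pa_q)\omega,\omega\rangle\Bigr).
\]
Since $2\langle\psi,\db\omega\rangle+\langle\tilde T\psi,\psi\rangle\geq-\langle\tilde T^{-1}\db\omega,\db\omega\rangle$, this proves \eqref{eq:main}.

\smallskip\noindent\emph{Step 4: equality.}
Suppose that equality holds for some $\omega\neq0$. Then $D\hat\omega=0$. If $\kappa=0$, this says that $\hat\omega$ is parallel. Conversely, a parallel form has $J=0$, and then \eqref{eq:Reilly} and \eqref{eq:par} give equality in \eqref{eq:main}.

If $\kappa=-1$, then \eqref{eq:comp} is also an equality. From $D\hat\omega=0$ we get $|\nabla\hat\omega|\leq C|\hat\omega|$ almost everywhere. By repeated use of the Sobolev embedding, $\hat\omega$ is Lipschitz. The functions $\log(|\hat\omega|+\varepsilon)$ are $C$-Lipschitz for all $\varepsilon>0$, so $\hat\omega$ has no zero. As $a,b>0$ for $r>0$, Lemma \ref{l:comp} shows that $M$ is $\Ball$. On $\Ball$ the form $\omega$ is exact, and by \eqref{eq:product} the inequality reads $pq(c^2+\kappa)\int_\bM|\omega|^2\leq\int_\bM|\db\omega|^2$. This is an equality exactly on the first eigenspace.
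\end{proof}

\begin{Remarks}\quad
\begin{enumerate}
\item For $\kappa=0$ the proof reduces to that of \cite[Theorem 3.1]{GHR}, with $T$ kept in place of its lower bound $\sigma_q$. The resulting weight $T^{-1}$ cannot be lowered on any Euclidean domain with $\sigma_q>0$. Indeed, all constant forms give equality, and by \eqref{eq:par} their boundary codifferentials span $\Lambda^{p-1}T^*\bM$ at every point. For $\kappa=0$, the case $p=1$ is the inequality for functions in \cite{MW}, and the case $p=n$ is that of Colesanti \cite{Co} and Kolesnikov--Milman \cite{KM}.
\item Reilly formulas with weights depending on the distance to the boundary were used by Xia and Xiong \cite{XX} and, for forms, by Xiong \cite{Xio}, together with a Hessian comparison. Here only the Laplacian of the distance enters. The operator $D$ is modelled on the affine connections of Li and Xia \cite{LX}.
\item Assume the curvature bounds of Theorem \ref{t:main} with $\kappa<0$, and suppose that $\sigma_k\geq kc$ for $k=\min(p,q)$, where $c>\sqrt{-\kappa}$. Then $H\geq c$, and \eqref{eq:main} and \eqref{eq:product} give
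\begin{equation}\label{eq:eigen}
\lambda'_{1,p}\geq pq(c^2+\kappa),
\end{equation}
with equality only for $\Ball$. This is the hyperbolic counterpart of the estimate of Raulot and Savo \cite{RS}.
\end{enumerate}
\end{Remarks}

We now consider an isometric immersion $\iota_0\colon\bM\to\R^{n+m}$ with mean curvature vector $H_0$. Let $\nu_1,\dots,\nu_m$ be an orthonormal basis of its normal space at a point, and let $\II_1,\dots,\II_m$ be the corresponding shape operators. On $\Lambda^{p-1}T^*\bM$ we put
\[
T_j:=\tr\II_j-\II_j^{[p-1]},\qquad Q:=\sum_{j=1}^mT_j^2.
\]
The operator $Q$ does not depend on the choice of basis.

\begin{Theorem}\label{t:imm}
Under the assumptions of Theorem {\rm\ref{t:main}}, every isometric immersion $\iota_0\colon\bM\to\R^{n+m}$ satisfies
\begin{equation}\label{eq:imm}
\int_\bM(H-a_q)\leq\frac{1}{p\binom np}\int_\bM\tr\bigl((T-qa_p)^{-1}Q\bigr)\leq\int_\bM\frac{n|H_0|^2-\frac{p-1}{n(n-1)}\Scal}{\sigma_q-qa_p}.
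\end{equation}
Moreover, the following holds for every $m\geq1$.
\begin{enumerate}
\item[{\rm(i)}] If $\kappa=0$, the first inequality is an equality if and only if $\iota_0$ extends to an isometric immersion of $M$ into an $(n+1)$-dimensional affine subspace.
\item[{\rm(ii)}] If $\kappa=0$ and $p\geq2$, the two outer terms are equal, that is, \eqref{eq:GHR2} is an equality, if and only if $M$ is a Euclidean ball and $\iota_0$ embeds $\bM$ as a round sphere in such a subspace.
\item[{\rm(iii)}] If $\kappa<0$, the first inequality is an equality if and only if $M$ is isometric to $\Ball$ and $\iota_0$ embeds $\bM$ as a round sphere in such a subspace. All three terms are then equal.
\end{enumerate}
\end{Theorem}

\begin{proof}
As in \cite{GHR}, we test with the exact forms $\iota_0^*\xi$, where $\xi$ is a constant $p$-form on $\R^{n+m}$. By a formula of Savo \cite{Sa}, recalled in the proof of \cite[Theorem 3.3]{GHR},
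\begin{equation}\label{eq:Savo}
\db\iota_0^*\xi=-\sum_jT_j\,\iota_0^*(\nu_j\ip\xi).
\end{equation}
We sum \eqref{eq:main} over an orthonormal basis $(\xi_I)$ of constant $p$-forms. The summed integrands do not depend on the basis, so at each point we may use one adapted to the tangent and normal spaces. They are then seen to be $\tr(S^{[p]}-pa_q)=p\binom np(H-a_q)$ and $\tr((T-qa_p)^{-1}Q)$. This is the first inequality. The second follows from $T\geq\sigma_q$ and from \cite[Lemma 2.2]{Sa}, which states that
\[
\tr Q=\sum_I|\db\iota_0^*\xi_I|^2=p\binom np\Bigl(n|H_0|^2-\frac{p-1}{n(n-1)}\Scal\Bigr).
\]

We prove (i). If $\iota_0$ extends as stated, then $Q=T^2$, and equality holds because $\tr T=p\binom npH$. Conversely, assume equality. By Theorem \ref{t:main}, each $\iota_0^*\xi_I$ extends to a parallel form $\hat\xi_I$ on $M$. We extend $\xi\mapsto\hat\xi$ linearly. By \eqref{eq:par} and \eqref{eq:Savo}, along $\bM$ we have
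\begin{equation}\label{eq:hatxi}
\hat\xi=\iota_0^*\xi+\nu\wedge T^{-1}\sum_jT_j\,\iota_0^*(\nu_j\ip\xi).
\end{equation}
Consider the parallel endomorphism $G=\sum_I\langle\hat\xi_I,\cdot\rangle\hat\xi_I$ of $\Lambda^pT^*M$. Its boundary values are also computed in \cite{GHR}, and for $p=1$ it is used in \cite{MW}. By \eqref{eq:hatxi}, at boundary points
\[
G={\rm Id}\oplus T^{-1}QT^{-1}\qquad\text{on }\Lambda^pT^*\bM\oplus\bigl(\nu\wedge\Lambda^{p-1}T^*\bM\bigr).
\]

We claim that $G={\rm Id}$. If not, the image $E$ of $G-{\rm Id}$ is a nonzero parallel subbundle, and $\nu\wedge E=0$ along $\bM$. Then
\[
V=\{X\in TM: X\wedge E=0\}
\]
is a parallel subbundle containing $\nu$. Its rank is at most $p$, because a nonzero $p$-form has at most $p$ independent linear factors. So $V^\perp$ has rank at least $q$ and is tangent to $\bM$. Since $\nu$ is a section of the parallel bundle $V$, the operator $S=-\nabla\nu$ takes values in $V$. Being symmetric, it vanishes on $V^\perp$. Hence $\sigma_q\leq0$, a contradiction.

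Thus $G={\rm Id}$, and in particular $Q=T^2$. Also, the parallel forms $\hat\xi_I$ span $\Lambda^pT^*M$. As $\mathfrak{so}(n+1)$ acts faithfully on $p$-forms, $M$ is flat.

Next we show that $\nu_1:=H_0/H$ is a unit vector and that
\begin{equation}\label{eq:nu1}
\nu\ip\hat\xi=\iota_0^*(\nu_1\ip\xi).
\end{equation}
For $p=1$ this follows from \eqref{eq:hatxi}, since $T=nH$ and $Q=n^2|H_0|^2$. Let $p\geq2$, so that $1\leq q\leq n-1$. The identity $Q=T^2$ means that $\sum_j(\II_j^{[q]})^2=(S^{[q]})^2$. For a symmetric endomorphism $A$, the operator
\[
(A^{[q]})^2-(A^2)^{[q]}=\sum_{i,k}Ae_i\wedge Ae_k\wedge\bigl(e_k\ip(e_i\ip\cdot\,)\bigr)
\]
depends linearly on $\Lambda^2A$. The Gauss equations of $\iota_0$ and $\iota$ give $\sum_j\Lambda^2\II_j=\Lambda^2S$. Hence $(\sum_j\II_j^2-S^2)^{[q]}=0$, and since $1\leq q\leq n-1$ we obtain $\sum_j\II_j^2=S^2$. The contracted Gauss equations now give $\sum_j(\tr\II_j)\II_j=nHS$. Taking the trace yields $|H_0|=H$. In a normal basis starting with $\nu_1$ we therefore have $\II_1=S$, and then $\II_j=0$ for $j\geq2$. So \eqref{eq:nu1} follows from \eqref{eq:hatxi}.

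For $x\in\bM$, let $U_x\colon T_xM\to\R^{n+m}$ be the linear isometric injection that extends $\dd\iota_0$ and maps $\nu$ to $\nu_1$. By \eqref{eq:nu1}, $U^*\xi=\hat\xi$ for all $\xi$, so $\Lambda^pU$ is parallel along $\bM$. Because $p\leq n$, the map $\Lambda^pU_x$ determines $U_x$ up to sign. By continuity, $U$ itself is parallel along $\bM$.

The boundary is connected and $\pi_1(\bM)\to\pi_1(M)$ is onto. This is the classical second variation argument: otherwise a shortest path in a nontrivial relative homotopy class would be a geodesic meeting $\bM$ orthogonally at its endpoints $x$ and $y$. As $M$ is flat, its second variations along $n$ parallel orthonormal normal fields would add up to $-nH(x)-nH(y)<0$.

Consequently $U$ extends to a parallel $\R^{n+m}$-valued $1$-form on $M$. This form is closed, and its periods vanish because it pulls back to $\dd\iota_0$. So $U=\dd u$ for an isometric immersion $u$ extending $\iota_0$. The image of $\dd u$ is a fixed $(n+1)$-plane, which proves (i).

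For (ii), assume that the outer terms are equal. Then (i) applies, and $\tr((\sigma_q^{-1}-T^{-1})T^2)=0$ forces $T=\sigma_q\,{\rm Id}$. Since $q\leq n-1$, the boundary is totally umbilical, so $\iota_0(\bM)$ is a round sphere in the affine subspace. The map $u$ is open on the interior of $M$, so the distance from $u$ to the centre of this sphere has no interior maximum. Thus $u$ is a local isometry from $M$ to the closed ball which maps interior to interior and boundary to boundary. It is therefore a covering, hence an isometry. The converse is immediate.

For (iii), equality implies that $M$ is $\Ball$, by Theorem \ref{t:main}. On $\Ball$ the last two terms of \eqref{eq:imm} agree. If $\mathring\II$ denotes the trace-free second fundamental form of $\iota_0$, the Gauss equation gives
\[
n|H_0|^2-\frac{p-1}{n(n-1)}\Scal=q(c^2+\kappa)+\frac{|\mathring\II|^2}{n-1}.
\]
By \eqref{eq:product}, equality holds exactly when $\mathring\II=0$, that is, when $\iota_0$ is a standard embedding of the sphere.
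\end{proof}

\begin{Remark}
For $\kappa=0$, the first inequality in \eqref{eq:imm} is an equality on every Euclidean domain with $\sigma_q>0$. It shares this property with \eqref{eq:MW}, to which it reduces for $p=1$. We do not know whether \eqref{eq:MW} itself follows from $W^{[p]}\geq0$ and $\sigma_q>0$ when $2\leq p\leq n-1$.
\end{Remark}

\section{A counterexample without the Ricci bound}\label{s:counter}

For $p\in\{1,n\}$, the Ricci bound in Theorem \ref{t:main} is the same as the bound on $W^{[p]}$. In most other degrees, no inequality of the form $\int_\bM|\omega|^2\leq C(n,c)\int_\bM|\db\omega|^2$ holds without it.

\begin{Theorem}\label{t:counter}
Let $p,q\geq3$ with $|p-q|\neq1$, and let $1<c<\sqrt{1+1/(2n)}$. Then $M=\mathbb D^q\times\Sp^{p-1}\times\Sp^1$ carries metrics with $W^{[p]}\geq-pq$ and $S=c\,{\rm Id}$ for which $\lambda'_{1,p}$ is arbitrarily small.
\end{Theorem}

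\begin{proof}
Give the disk $\mathbb D^q$ a rotationally symmetric metric of nonnegative curvature which is a cylinder of radius $\varepsilon$ near the boundary. Its product with a round $\Sp^{p-1}$ of radius $\varepsilon$ and a circle of radius $L$ has nonnegative curvature operator, so $W^{[p]}\geq0$ there. We attach a collar $[0,t_1]\times\Sp^1\times\Sp^{p-1}\times\Sp^{q-1}$ with metric
\[
\dd t^2+L^2f_0^2\,\dd\theta^2+\varepsilon^2f_1^2\,g_{\Sp^{p-1}}+\varepsilon^2f_2^2\,g_{\Sp^{q-1}}.
\]
The functions $f_i(t)$ satisfy $f_i(0)=1$, and their logarithmic derivatives are
\[
u_0=(1+\chi)x,\qquad u_1=\Bigl(1-\frac{\chi}{p-1}\Bigr)x,\qquad u_2=\Bigl(1-\frac{\chi}{q-1}\Bigr)x.
\]
The smooth functions $x(t)\geq0$ and $\chi(t)\in[0,1]$ will be chosen independently of $\varepsilon$ and $L$, with $x=0$ near $t=0$.

In an orthonormal frame adapted to the four factors, the bivectors $e_i\wedge e_j$ diagonalize the curvature operator. So the eigenvalues of $W^{[p]}$ are the sums of sectional curvatures $W_I=\sum_{i\in I,j\notin I}K_{ij}$ with $|I|=p$. A plane spanned by $\partial_t$ and a direction in the factor warped by $f_k$ has curvature $-(u_k'+u_k^2)$. A plane spanned by directions in the factors warped by $f_k$ and $f_l$ has curvature $-u_ku_l$, plus $(\varepsilon f_k)^{-2}$ if $k=l$.

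If $I$ contains some but not all directions of $\Sp^{p-1}$, or of $\Sp^{q-1}$, then $W_I>0$ for small $\varepsilon$. Otherwise, the assumptions on $p$ and $q$ imply that $I$ or its complement consists of the $\theta$-direction together with exactly one of these two spheres. In these two cases $-W_I$ equals
\[
p\Bigl[x'+\Bigl(q-\chi+\frac{\chi^2}{p-1}\Bigr)x^2\Bigr]\qquad\text{and}\qquad q\Bigl[x'+\Bigl(p-\chi+\frac{\chi^2}{q-1}\Bigr)x^2\Bigr].
\]
Since $p,q\geq3$, both are at most $pq$ provided that
\begin{equation}\label{eq:control}
x'+\Bigl(k-\frac\chi2\Bigr)x^2\leq k\qquad\text{for }k=p\text{ and }k=q.
\end{equation}

Choose $c_1$ with $c<c_1<\sqrt{1+1/(2n)}$, so that $(k-\frac12)c_1^2<k$ for both values of $k$. Keeping $\chi=1$, let $x$ increase from $0$ to $c_1$ so slowly that \eqref{eq:control} holds. Then let $x$ decrease to $x(t_1)=c$, with $x'<-nc_1^2$ on a short final interval. On that interval \eqref{eq:control} holds for every $\chi\in[0,1]$, and there we let $\chi$ decrease to $\chi(t_1)=0$.

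For small $\varepsilon$ and all $L$, we now have $W^{[p]}\geq-pq$. All principal curvatures of the boundary equal $u_i(t_1)=c$. The boundary is a Riemannian product, on which $\dd(\sin\theta\,{\rm vol}_{\Sp^{p-1}})$ is an exact eigenform with eigenvalue $(Lf_0(t_1))^{-2}$. It remains to let $L\to\infty$.
\end{proof}

We do not know whether the Ricci bound can be removed in the remaining degrees, or for large $c$.

\section{A sharp inequality in positive curvature}\label{s:pos}

For $\kappa>0$ the analogues of the functions $a_k$ are negative, so Lemma \ref{l:comp} does not apply to the function $\Phi$ used above. Some restriction is to be expected: Li and Zhao \cite{LZ} constructed metrics with $\Ric>n$, $S>0$ and $\lambda'_{1,1}<n$. If $\sigma_p\geq pc>0$ and $p\leq q$, the estimate of \cite{Kw} is
\[
\lambda'_{1,p}\geq\frac{pq}{4}\bigl(c+\sqrt{c^2+2\kappa}\bigr)^2.
\]
We show that the optimal bound \eqref{eq:eigen} holds for large $c$, if the curvature is also bounded below in degrees $1$ and $p-1$.

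\begin{Theorem}\label{t:pos}
Let $\kappa>0$ and $2\leq p\leq n/2$. Assume $W^{[k]}\geq k(n+1-k)\kappa$ for $k\in\{1,p-1,p\}$, and $\sigma_{p-1}\geq(p-1)c$ for a constant $c\geq(n+2)\sqrt\kappa$. Then every exact $p$-form $\omega$ on $\bM$ satisfies
\[
pq(c^2+\kappa)\int_\bM|\omega|^2\leq\int_\bM|\db\omega|^2.
\]
Equality holds for some $\omega\neq0$ if and only if $M$ is isometric to the spherical cap $\Ball$.
\end{Theorem}

\begin{proof}
We take $\kappa=1$ and $c=\cot R$. Note that $p<q\leq n-1$ and that $\sigma_k\geq kc$ for all $k\geq p-1$.

\smallskip\noindent\emph{Step 1: the extension.}
Let $\beta$ be a $(p-1)$-form on $M$ with $\delta\dd\beta=\mu\beta$, where $\mu=p(q+1)$. Put $\phi=\frac1p\dd\beta$, so that $\delta\beta=0$ and $\delta\phi=(q+1)\beta$. For an orthonormal basis $(e_i)$ of $TM$, define
\begin{align*}
E_1&=\sum_i|\nabla_{e_i}\phi+e_i\wedge\beta|^2+\langle(W^{[p]}-pq)\phi,\phi\rangle\geq0,\\
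E_2&=\sum_i|\nabla_{e_i}\beta-e_i\ip\phi|^2+\langle(W^{[p-1]}-(p-1)(q+1))\beta,\beta\rangle\geq0,\\
Z&=p|\phi|^2-(q+1)|\beta|^2.
\end{align*}
The two sums of squares equal $|\nabla\phi|^2-(q+1)|\beta|^2$ and $|\nabla\beta|^2-p|\phi|^2$. The Bochner formula therefore gives $\frac12\dv\nabla|\phi|^2=E_1-Z$ and $\frac12\dv\nabla|\beta|^2=E_2+Z$, whence
\begin{equation}\label{eq:Z}
\tfrac12\dv\nabla Z=pE_1-(q+1)E_2-(n+2)Z.
\end{equation}
Put $\epsilon_i=\int_ME_i$ and $\eta=N\ip\phi$. Stokes' formula and \eqref{eq:Reilly}, in degrees $p$ and $p-1$, give
\begin{equation}\label{eq:three}
\begin{gathered}
\int_MZ=\int_\bM\langle\iota^*\beta,\eta\rangle,\\
\epsilon_1+q\int_MZ=-\int_\bM\mathcal B(\phi),\qquad\epsilon_2-(p-1)\int_MZ=-\int_\bM\mathcal B(\beta).
\end{gathered}
\end{equation}
If $\epsilon_1=\epsilon_2=0$, then $\nabla_X\phi=-X\wedge\beta$ and $\nabla_X\beta=X\ip\phi$, so $|\phi|^2+|\beta|^2$ is constant.

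Suppose that $\iota^*\beta=0$. Then \eqref{eq:three} forces $\epsilon_1=\epsilon_2=0$, and it forces $\phi$ and $\beta$ to vanish along $\bM$. Hence $\beta=0$. So $\mu$ is not an eigenvalue of the Hodge Laplacian $\Delta$ with relative boundary conditions on its invariant subspace of coclosed forms.

Any $(p-1)$-form $\beta_0$ on $\bM$ has an extension $\tilde\beta$ with $\delta\dd\tilde\beta=0$ \cite[Theorem 2]{DS}. By the Hodge--Morrey decomposition \cite{Sch} we may take $\tilde\beta$ coclosed. Then $\beta=\tilde\beta+\mu(\Delta-\mu)^{-1}\tilde\beta$ is a smooth solution of $\delta\dd\beta=\mu\beta$ with $\iota^*\beta=\beta_0$.

\smallskip\noindent\emph{Step 2: two Reilly inequalities.}
Let $\beta_0$ be a coexact eigenform with eigenvalue $\lambda=\lambda'_{1,p}$ and $\int_\bM|\beta_0|^2=1$. Write $\lambda/p=q(1+c^2)+\Lambda$. We must show that $\Lambda\geq0$. Put
\[
y=\int_\bM\langle\eta-c\beta_0,\beta_0\rangle,\qquad z=\int_\bM|\eta-c\beta_0|^2,\qquad v=\int_\bM|\nu\ip\beta|^2.
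\]
Then $\int_MZ=c+y$ and $\int_\bM|\eta|^2=c^2+2cy+z$. Moreover, $\db\iota^*\phi=\frac\lambda p\beta_0$ and $\int_\bM|\iota^*\phi|^2=\lambda/p^2$. Using $\eta=-\nu\ip\phi$ and the bounds $\sigma_k\geq kc$ in \eqref{eq:three}, we find
\begin{equation}\label{eq:R12}
\epsilon_1+qcz\leq\Lambda(c+2y)+qy,\qquad\epsilon_2+(q+1)cv\leq(p-1)y.
\end{equation}
In particular $y\geq0$.

\smallskip\noindent\emph{Step 3: an upper bound for $y$.}
Split $\beta=\beta^\top+\beta^\perp$ with $\beta^\perp=N\wedge(N\ip\beta)$, and set
\[
\zeta=\cos r\,\beta^\top-\sin r\,\eta+\beta^\perp.
\]
With $P_1=\nabla_N\phi+N\wedge\beta$ and $P_2=\nabla_N\beta-\eta$, we compute $\nabla_N\zeta=\cos r\,P_2^\top-\sin r\,N\ip P_1+P_2^\perp$. Hence $|\nabla_N\zeta|^2\leq E_1+E_2$. Since $\tan r\leq1/c$, we also have $|\beta|^2\leq3|\zeta|^2+2c^{-2}|\phi|^2$. It follows that
\begin{equation}\label{eq:Psi}
\Psi:=Z+4n|\zeta|^2\geq|\phi|^2+n|\zeta|^2\geq\tfrac12\bigl(|\phi|^2+|\beta|^2\bigr).
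\end{equation}
We apply Lemma \ref{l:comp} to $\Phi=\Psi\sin r\cos r/\sin^2R$. With $h=n+1-(n+2)\sin^2r\geq n$, it gives
\begin{equation}\label{eq:R3}
\frac1{\sin^2R}\int_M\bigl(\sin r\cos r\,N(\Psi)+h\Psi\bigr)\leq c\int_\bM\Psi.
\end{equation}

Multiply \eqref{eq:Z} by $\rho=1-\sin^2r/\sin^2R$, which takes values in $[0,1]$ and vanishes on $\bM$, and integrate by parts. This shows that the contribution of $Z$ to the left-hand side of \eqref{eq:R3} is
\[
\int_M\rho\bigl(pE_1-(q+1)E_2\bigr)+\bigl((n+1)c^2-1\bigr)\int_MZ\geq-(q+1)\epsilon_2+\bigl((n+1)c^2-1\bigr)(c+y).
\]
The contribution of $4n|\zeta|^2$ is at least $-4(\epsilon_1+\epsilon_2)$, because
\[
2\sin r\cos r\,\langle\zeta,\nabla_N\zeta\rangle+n|\zeta|^2\geq-\frac{\sin^2R}{n}|\nabla_N\zeta|^2.
\]
On the boundary,
\[
\int_\bM\Psi=\Lambda+(n+1)c^2-1+2pcy+(p+4n\sin^2R)z+(4n-q-1)v.
\]
We have $p+4n\sin^2R\leq4q$. Since $n\leq2q$ and $q\geq3$, we also have $4n\leq(q+5)(q+1)$. Thus \eqref{eq:R3} implies
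\begin{equation}\label{eq:y}
\bigl((q-p)c^2-1\bigr)y\leq c\Lambda+4(\epsilon_1+qcz)+(q+5)\bigl(\epsilon_2+(q+1)cv\bigr).
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
Suppose that $\Lambda\leq0$. Inserting \eqref{eq:R12} into \eqref{eq:y} and using $y\geq0$, we get
\[
\bigl(c^2-1-4q-(p-1)(q+5)\bigr)y\leq c\Lambda.
\]
The coefficient of $y$ is positive, since $4q+(p-1)(q+5)\leq n^2+4n<c^2-1$. Hence $y=\Lambda=0$. This proves the inequality.

If $\Lambda=0$, then $y=0$, and \eqref{eq:R12} gives $\epsilon_1=\epsilon_2=z=v=0$. So \eqref{eq:y} is an equality, and therefore so is \eqref{eq:R3}. The function $|\phi|^2+|\beta|^2$ is a positive constant. By \eqref{eq:Psi} and Lemma \ref{l:comp}, $M$ is isometric to $\Ball$. Conversely, $\lambda'_{1,p}=pq(c^2+\kappa)$ on $\Ball$.
\end{proof}

\begin{Remark}
The threshold $(n+2)\sqrt\kappa$ has not been optimized. The factor $q-p$ in \eqref{eq:y} shows why the argument does not cover the middle degree $p=q$.
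\end{Remark}

\end{document}
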